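\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\HFKh}{\widehat{\mathrm{HFK}}}
\newcommand{\HFKt}{\widetilde{\mathrm{HFK}}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\half}{\tfrac12}

\begin{document}

\title{Conway mutation and knot Floer homology over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}

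\begin{abstract}
We prove that the $\delta$--graded knot Floer homology of a link is invariant under Conway mutation with coefficients in any field. This was previously known over $\ZZ/2\ZZ$. We also prove, over any field, Lambert-Cole's conjecture that a positive mutation preserves the bigraded groups when a corresponding rational closure of the mutated tangle is an unlink. The proofs regard the Floer complex of a tangle as a complex of sheaves on a chain of projective lines, and use the Euclidean algorithm to concentrate each of its summands at a point.
\end{abstract}

\maketitle

\section{Introduction}

Suppose that a sphere meets an oriented link $L\subset S^3$ transversely in four points, dividing it into tangles $T_1$ and $T_2$. Three rotations of this sphere by $\pi$ exchange the four points in pairs. Regluing $T_1$ by such an involution $\tau$ produces a \emph{mutant} $L'$ of $L$. The mutation is \emph{positive} if $\tau$ takes inward-pointing ends to inward-pointing ends. Otherwise we orient $L'$ by reversing every component of $T_1$.

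For a coefficient ring $\FF$, write
\[\HFKh_\delta(L;\FF)=\bigoplus_{m-a=\delta}\HFKh_m(L,a;\FF).\]
For knots no choice of signs is involved. For links we use the usual convention, in which $\alpha$-- and $\beta$--boundary degenerations have opposite signs \cite{AE}; see \cite{Sarkar} for the alternatives. The bigraded groups can distinguish mutants \cite{OS-mutation}, but Baldwin and Levine conjectured that the $\delta$--graded groups cannot \cite{BL}.

\subsection{Field coefficients}

The earlier results on this conjecture are over $\ZZ/2\ZZ$. Let $\cC_\tau(T)$ be the set of closures of $T$ by rational tangles whose arcs join ends exchanged by $\tau$. Lambert-Cole proved the conjecture when $\cC_\tau(T_1)$ contains an unlink \cite[Theorem 1.6]{LC}. Zibrowius then proved it for all mutations and the relative $\delta$--grading, using his immersed curve invariant of tangles \cite{Zib1,Zib2}. Our main theorem removes the restriction on the field.

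\begin{theorem}\label{thrm:main}
Let $L,L'$ be mutant links and let $\FF$ be any field. Then
\[\HFKh_\delta(L;\FF)\cong\HFKh_\delta(L';\FF)\]
for every $\delta$. In particular, this holds over $\QQ$.
\end{theorem}

The grading is absolute, and the mutation need not preserve components. Khovanov homology behaves differently: although it is mutation--invariant over $\ZZ/2\ZZ$, there are mutant links that it distinguishes over $\QQ$ \cite{Wehrli}. Kotelskiy, Watson and Zibrowius recently proved invariance of the reduced theory over every field for component--preserving mutations \cite{KWZ}.

Theorem \ref{thrm:main} and the universal coefficient theorem give the following.

\begin{corollary}\label{cor:Z}
If $L,L'$ are mutants, then $\HFKh_\delta(L;\ZZ)$ and $\HFKh_\delta(L';\ZZ)$ have the same rank and, for each prime $p$, the same number of cyclic $p$--primary summands. If the homology of $L$ is torsion-free, they are isomorphic.
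\end{corollary}

\subsection{Positive mutation}

Lambert-Cole conjectured that his theorem holds with the bigrading if the mutation is positive \cite[Conjecture 7.1]{LC}. Zibrowius had established bigraded invariance over $\ZZ/2\ZZ$ for the $(2,-3)$--pretzel tangle, and extended it to the $(2n,-(2m+1))$--pretzel tangles \cite{Zib1}. We prove the conjecture.

\begin{theorem}\label{thrm:positive}
Let $L'$ be obtained from $L$ by a positive mutation $\tau$ of the tangle $T$. If $\cC_\tau(T)$ contains an unlink with any number of components, then for every field $\FF$ there is a bigraded isomorphism
\[\HFKh(L;\FF)\cong\HFKh(L';\FF).\]
\end{theorem}

\subsection{Strategy}

Our tangle invariant is Zibrowius's peculiar module \cite{Zib1}, with signs. The outline also follows \cite{Zib2}: each summand has a slope, and conjugation supplies the necessary symmetry. The proofs are different, and use neither immersed curves nor bordered bimodules. We regard the peculiar module as the Floer complex of a spatial graph, which determines its signs. Gluing and twisting formulas then follow from the grading window argument for variation of GIT quotients (cf.\ \cite{Segal}). Finally, we restrict the module to a chain of projective lines, which is a mirror of the four--punctured sphere (cf.\ \cite{LP}). There it can be decomposed using the structure of modules over a principal ideal domain.

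\section{Floer complexes of graphs}

Fix a field $\FF$.

\subsection{Signs and gradings}

By a \emph{graph} we mean a finite graph $\Gamma\subset S^3$ without isolated vertices, having equally many vertices of type $\alpha$ and type $\beta$, in which each edge joins opposite types. Its exterior, with a meridional suture for each edge, is a balanced sutured manifold \cite{Bao}. A Heegaard diagram $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$ for $\Gamma$ has one basepoint for each edge. The components of $\Sigma\setminus\boldsymbol\alpha$ and $\Sigma\setminus\boldsymbol\beta$ correspond to the vertices. All diagrams are taken to be admissible.

Let $\CF(\Gamma)$ be the Floer complex over the polynomial ring with one variable for each edge. We use the same symbol for an edge and its variable. Alishahi and Eftekhary \cite{AE} construct a coherent system of orientations for which index two $\alpha$--degenerations count $+1$ and $\beta$--degenerations count $-1$. In $S^3$ these domains generate $\pi_2(\mathbf x,\mathbf x)$, so the system is unique up to equivalence. We have $\partial^2=W_\Gamma\cdot\mathrm{Id}$, where
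\begin{equation}\label{eq:potential}
W_\Gamma=\sum_{v\text{ of type }\alpha}\ \prod_{e\ni v}e\ -\sum_{v\text{ of type }\beta}\ \prod_{e\ni v}e .
\end{equation}
Thus $\CF(\Gamma)$ is a matrix factorization of $W_\Gamma$, and its homotopy type is an invariant of $\Gamma$. The relation $W_\Gamma=0$ is imposed in \cite{AE} so that $\partial^2=0$. As in \cite{Zemke}, the invariance proof does not need it.

A perfect matching $\mu$ of $\Gamma$ determines a multi--pointed diagram of $S^3$, and hence an absolute Maslov grading $\gr_\mu$. We normalize it so that the top degree of the corresponding homology is zero. Variables in $\mu$ have degree $-2$ and the others have degree $0$. Signs in tensor products are governed by the Maslov grading modulo two, which we call the \emph{parity}.

An oriented pointed link is a graph whose edges alternate between two matchings $\mathbf w$ and $\mathbf z$. With all variables zero, its homology is $\HFKt\cong\HFKh\otimes V^{\otimes(n-l)}$. Here there are $n$ pairs of basepoints and $l$ components, and $V$ is two--dimensional, in one $\delta$--grading and two consecutive Alexander gradings. Up to constants depending only on $n-l$, the gradings are $\delta=\half(\gr_{\mathbf w}+\gr_{\mathbf z})$ and $A=\half(\gr_{\mathbf w}-\gr_{\mathbf z})$.

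We use the following standard facts.
\begin{enumerate}
\item[(G1)] Setting a variable equal to $1$ corresponds to deleting its edge.
\item[(G2)] Reversing the types of all vertices does not change $\CF(\Gamma)$, except that the variables of a perfect matching must be negated to restore the signs in \eqref{eq:potential}. Indeed, $(-\Sigma,\boldsymbol\beta,\boldsymbol\alpha)$ has the same holomorphic disks as $(\Sigma,\boldsymbol\alpha,\boldsymbol\beta)$.
\item[(G3)] Subdividing an edge with variable zero into three such edges tensors the complex with $V$. If all variables are zero, adding an isolated edge with a free variable does not change the homology. These are the stabilization formulas of \cite[Section 6]{OS-HFL} and \cite{AE}.
\item[(G4)] If two edges cobound a disk otherwise disjoint from $\Gamma$, there is a diagram in which their basepoints lie in the same elementary domain.
\end{enumerate}

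\subsection{Squares and vertex sums}

\begin{lemma}\label{lemma:square}
Suppose that a $4$--cycle $e_1e_2e_3e_4$ bounds an embedded disk otherwise disjoint from $\Gamma$. Let $\mu$ be a perfect matching containing $e_1,e_3$, and obtain $\mu'$ by replacing these edges with $e_2,e_4$. Then $\Gamma$ has a diagram in which $\half(\gr_\mu-\gr_{\mu'})$ takes only the values $\pm\half$ on generators.
\end{lemma}

\begin{proof}
Contract the diagonal joining the two $\alpha$--corners, and collapse each resulting bigon to an edge. Take a diagram for this unbalanced graph. We recover a diagram for $\Gamma$ by doubling two basepoints and adding an $\alpha$--curve dual to the diagonal. This curve passes once between each doubled pair, and no other curve does. The two passages divide it into two arcs.

For a domain from $\mathbf x$ to $\mathbf y$, the number $n_{e_1}-n_{e_2}+n_{e_3}-n_{e_4}$ is the difference between the multiplicities of its boundary at the two passages. It is therefore determined by which arcs contain the coordinates of $\mathbf x$ and $\mathbf y$. So the grading takes at most two values, which differ by one. Forgetting the basepoints outside $\mu\cup\mu'$ leaves a four--pointed unknot with free basepoints, and its homology realizes both $\half$ and $-\half$.
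\end{proof}

Let $v_1$ be a $\beta$--vertex of $\Gamma_1$ and $v_2$ an $\alpha$--vertex of $\Gamma_2$, of equal valence. Removing balls around them and gluing the punctured boundary spheres gives a \emph{vertex sum} $\Gamma_1\#\Gamma_2$.

\begin{lemma}\label{lemma:sum}
Suppose that every edge of $\Gamma_1$ and $\Gamma_2$ lies in a perfect matching. Then
\[\CF(\Gamma_1\#\Gamma_2)\simeq\CF(\Gamma_1)\otimes\CF(\Gamma_2),\]
where the tensor product identifies the variables of joined edges. The gradings from compatible matchings add.
\end{lemma}

\begin{proof}
This is the proof of the K\"unneth formula \cite[Theorem 7.1]{OS-HFK}, \cite[Section 11]{OS-HFL}, in which the valence plays no role. Write the Heegaard surfaces as $S^2\#\Sigma_1$ and $S^2\#\Sigma_2$. Arrange that the spheres carry the basepoints adjacent to $v_1,v_2$, and that $\boldsymbol\beta^1\subset\Sigma_1$ and $\boldsymbol\alpha^2\subset\Sigma_2$. Superimposing the spheres gives a diagram for the sum on $\Sigma_1\#S^2\#\Sigma_2$. Since $\boldsymbol\beta^1$ meets only $\boldsymbol\alpha^1$, its generators are pairs of generators.

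Let $\boldsymbol\gamma$ be a small perturbation of $\boldsymbol\beta^1\cup\boldsymbol\alpha^2$. After stretching the necks, tensoring with top generators embeds $\CF(\Gamma_1)$ in $\CF(\boldsymbol\alpha,\boldsymbol\gamma)$ and $\CF(\Gamma_2)$ in $\CF(\boldsymbol\gamma,\boldsymbol\beta)$. Counting triangles gives a morphism from their tensor product to $\CF(\boldsymbol\alpha,\boldsymbol\beta)$. The orientations of the factors extend coherently to the triple. Each remaining vertex retains its sign, so the induced system is the one chosen above.

Modulo the variables, the morphism is triangular with respect to area, and small triangles give units on the diagonal. The average of the gradings $\gr_\mu$ is negative on every variable, so the graded Nakayama lemma shows that it is an isomorphism.
\end{proof}

\section{Tangles}

\subsection{The factorization of a tangle}\label{sub:tangle}

Let $T$ be an oriented tangle in a ball. A \emph{parametrization} is a circle on the boundary through the four ends, which we number $1,2,3,4$ in cyclic order. It divides the sphere into a \emph{front} and a \emph{back} disk.

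Define a graph $\Gamma(T)$ as follows. Place an $\alpha$--vertex on each arc of $T$ and a $\beta$--vertex in each disk. Two edges $p_i,q_i$ run side by side along the arc from its vertex to the $i$th end. Then $p_i$ continues to the front vertex and $q_i$ to the back vertex. Each closed component has two vertices and two edges, and their variables are always zero. Set
\[S=\FF[p_1,\dots,p_4,q_1,\dots,q_4],\quad y_i=p_iq_i,\quad P=p_1p_2p_3p_4,\quad Q=q_1q_2q_3q_4 .\]
If the arcs of $T$ join $i$ to $j$ and $k$ to $l$, then $M(T)=\CF(\Gamma(T))$ is a factorization of
\begin{equation}\label{eq:W}
W=y_iy_j+y_ky_l-P-Q .
\end{equation}
Let $S_0=S/(y_1,\dots,y_4)$ and $\gamma(T)=M(T)\otimes_SS_0$.

As in \cite{Zib1}, there is a diagram in which the Heegaard surface is the boundary sphere with handles attached, and the parametrizing circle is a $\beta$--curve passing between each pair $p_i,q_i$. A generator has \emph{site} $j\in\ZZ/4$ if it meets this curve between ends $j$ and $j+1$. Grade $S$ by
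\[G=\ZZ^4/(1,1,1,1),\qquad \deg p_i=\epsilon_i=-\deg q_i,\]
where $\epsilon_i$ is the $i$th basis vector. Give a generator at site $j$ the degree $d=w_j=\epsilon_1+\dots+\epsilon_j$. With front and back suitably named, $\partial$ preserves this degree.

If $i<j$ are ends of different arcs, then $\{q_i,p_j\}$ and $\{p_i,q_j\}$ extend to perfect matchings by the same choice of edges on closed components. The unknot argument of Lemma \ref{lemma:square} gives
\begin{equation}\label{eq:f}
\half\left(\gr_{q_ip_j}-\gr_{p_iq_j}\right)=d_i-d_j-\half .
\end{equation}
Any three of these four equations determine $d$.

Let $\gr_{\mathbf w}$ be the average of $\gr_{q_ip_j}$ and $\gr_{p_iq_j}$ for the two inward ends, using $\mathbf w$--edges on closed components. Define $\gr_{\mathbf z}$ similarly with the outward ends, and define $\delta$ and $A$ as for links. Then $\delta(p_i)=\delta(q_i)=-\half$ and $A(y_i)=\pm1$. Changing the orientation of $T$ changes $\delta$ by a constant, and reversing every component leaves it unchanged.

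We regard $\gamma(T)$ as an object in the homotopy category of finitely generated free factorizations over $S_0$, graded by $G$, $\delta$ and parity, with generators in the degrees $w_j$. We retain $A$ only when stated. Objects have minimal models, and their degree zero endomorphism algebras are finite--dimensional. Hence idempotents split and the Krull--Schmidt theorem holds. If $\tau T$ is a mutant of $T$, then $\gamma(\tau T)$ is obtained from $\gamma(T)$ by relabeling. This preserves $\delta$, and also $A$ if $\tau$ is positive.

\subsection{Fibers}\label{sub:fibers}

For each $i$, set one of $p_i,q_i$ equal to $1$ and the other to $0$. Suppose that both letters occur among the variables set to $1$. An object $Y$ then becomes a complex of vector spaces, which we call a \emph{fiber} and label by those variables, as in $Y(q_1q_2p_3p_4)$. We grade it by
\[\delta+\lambda(d-w_1),\]
where $\lambda$ is the linear function on $G$ that gives degree zero to the variables set to $1$. If each letter occurs twice, (G1) shows that the fiber of $\gamma(T)$ computes $\HFKt$ of a rational closure. In particular, $\gamma(T)\neq0$.

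Let $J$ be the closure by arcs along sites $1$ and $3$. Orient $T$ compatibly with $J$. By \eqref{eq:f}, the gradings of the two fibers $q_1q_2p_3p_4$ and $p_1p_2q_3q_4$ both equal the grading $\half(\gr_{\mathbf w}+\gr_{\mathbf z})$ of $J$. So, for any orientation of $T$,
\begin{equation}\label{eq:twofibers}
H_*\big(\gamma(T)(q_1q_2p_3p_4)\big)\cong H_*\big(\gamma(T)(p_1p_2q_3q_4)\big)\neq0
\end{equation}
as $\delta$--graded spaces.

\subsection{Gluing}

Let $L=T_1\cup T_2$, with a common parametrization. Give $L$ a basepoint at each tangle end and two on each closed component of the tangles. Define $\overline\gamma(T_2)$ by reversing the vertex types in $\Gamma(T_2)$. By (G2), what we prove for $\gamma$ also applies to $\overline\gamma$. Call an object \emph{full} if its minimal model has generators at all four sites.

\begin{proposition}\label{prop:gluing}
Suppose that $\gamma(T_1)$ and $\overline\gamma(T_2)$ are full. Then
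\[\HFKt(L)\cong H_*\Big(\big(\gamma(T_1)\otimes_{S_0}\overline\gamma(T_2)\big)_{d}\Big),\]
where $d\in G$ is the degree for which each $d_i-d_j$ is the middle of the three values taken by generators of the tensor product. The isomorphism shifts $\delta$ and $A$ by constants that depend only on the orientations of the ends and on $n-l$.
\end{proposition}

\begin{proof}
Form the vertex sum of the two graphs at their front vertices. Denote the back edges of $T_2$ by $q_i'$. Join the two back vertices by a short edge $e$ crossing the Conway sphere, and call the result $\Gamma$. Deleting all $q_i,q_i'$ leaves $L$ and an isolated edge $e$.

Each cycle $p_iq_ieq_i'$ bounds a disk. Lemma \ref{lemma:square} gives a grading $f_i$ in which $q_i,q_i'$ have degree $1$ and $p_i,e$ have degree $-1$. It also shows that the generators of a minimal model $K$ of $\CF(\Gamma)$ have degrees in $\{\pm\half\}^4$. Set $q_i'=q_i$, and use the subscript $t$ for the part of degree $(\half,\half,\half,\half)$. Then $K_t$ is free over $\FF[y_1,\dots,y_4,eQ]$. It has one basis element for each generator of $K$, obtained by multiplying it by a squarefree monomial in the $q_i$. Setting $q_i=1$ therefore identifies $K_t$ with $\CF(L\sqcup e)$. By (G3), $K_t/(y)$ computes $\HFKt(L)$.

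Consider the sequence
\[0\to K_t\to K[e^{-1}]_t\oplus K[P^{-1}]_t\to K[(eP)^{-1}]_t\to0 .\]
It is exact. Indeed, the cokernel of the last map involves monomials with negative exponents in $e$ and in some $p_i$. These have $f_i\geq2$, whereas only degrees $0$ and $1$ occur. Every term is free over $\FF[y_1,\dots,y_4]$, so the sequence remains exact modulo $(y)$.

We claim that $K[P^{-1}]_t/(y)$ is contractible. It is obtained by setting all $p_i=1$ and $q_i=q_i'=0$, so it is a complex over $\FF[e]$ for the graph with the edges $p_i$ deleted. In that graph $e$ is the only edge crossing the Conway sphere, and the vertices on either side are unbalanced. A diagram split along this sphere has unequal numbers of $\alpha$-- and $\beta$--curves on each side, and thus no generators. So the complex is acyclic when $e=0$. Now let $\mu$ be a matching containing $e$ and the inward edges $p_i,p_j$. Let $\mu_i$ be obtained by replacing $p_i,e$ with $q_i,q_i'$, and define $\mu_j$ similarly. The grading $\gr_{\mu_i}+\gr_{\mu_j}-\gr_\mu$ vanishes on all $p_k$ and is nonzero on $e$. Nakayama's lemma proves the claim.

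The localization of this complex at $e$ is also contractible. Hence $K_t/(y)\simeq K[e^{-1}]_t/(y)$. Setting $e=1$ and applying Lemma \ref{lemma:sum} identifies the latter with a $G$--homogeneous part of $\gamma(T_1)\otimes\overline\gamma(T_2)$. On generators of $K$, each $f_i-f_j$ lies in $\{-1,0,1\}$, and we have taken the part where it is zero. By fullness all three values survive in the minimal model of the tensor product, which identifies $d$.

Finally, on $K_t$ the grading $\gr_\mu$ of $L\sqcup e$ differs by a fixed constant from $\gr_{\mu_i}$ and from $\gr_{\mu_j}$. These two gradings add under the vertex sum. Averaging them proves the assertion for $\gr_{\mathbf w}$, and the outward ends give it for $\gr_{\mathbf z}$.
\end{proof}

\subsection{Half twists}\label{sub:twist}

Let $T'$ be $T$ with its parametrization changed by a half twist about the arc at site $1$. For the moment we keep the labels of the ends. Their cyclic order is then $2,1,3,4$, and the sites of $T'$ have degrees $0,\epsilon_2,w_2,w_3$.

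\begin{lemma}\label{lemma:twist}
For one direction of twisting, $M(T)$ and $M(T')$ are equivalent over the open set $\{p_1\neq0\}\cup\{q_2\neq0\}$. For the other, they are equivalent over $\{q_1\neq0\}\cup\{p_2\neq0\}$. The equivalence preserves the $G$--degree, and shifts $\delta$ and $A$ by constants depending only on the orientations of the ends.
\end{lemma}

\begin{proof}
Lift the front edges so that they run radially out of the ball. In the first case, $\Gamma(T')$ is then obtained from $\Gamma(T)$ by replacing $q_2$ with an edge $q_2'$ that passes on the other side of $p_1$. The second case is symmetric.

Let $\widetilde M$ be the factorization of the graph containing both $q_2$ and $q_2'$. It has a relative grading $g$ with $g(q_2)=1$, $g(q_2')=-1$ and all other variables in degree zero. Each part $\widetilde M_k$ is a factorization of $W$, with $q_2q_2'$ in place of $q_2$. By (G1), it is $M(T)$ for $k\ll0$ and $M(T')$ for $k\gg0$. Multiplication by powers of $q_2'$ and $q_2$ gives morphisms
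\[M(T)\longleftarrow\widetilde M_0\longrightarrow M(T'),\]
which are isomorphisms where $q_2q_2'\neq0$.

After deleting $p_1$, the edges $q_2,q_2'$ are parallel. By (G4), $\widetilde M[p_1^{-1}]$ has a model whose generators all have the same degree $g$, which we normalize to be zero. Both morphisms are then equivalences where $p_1\neq0$.

The same model shows that replacing $q_2$ with $q_2'$ in a matching that avoids $p_1$ does not change the grading it induces on $\widetilde M_0$. Thus the equivalence preserves $\gr_\mu$ for every matching that does not contain both $p_1$ and $q_2$. Equation \eqref{eq:f} holds in both parametrizations for the pairs $\{i,j\}\neq\{1,2\}$, so the $G$--degree is preserved. By \eqref{eq:f} again, $\gr_{\mathbf w}$ and $\gr_{\mathbf z}$ are determined by the $G$--degree and such matchings, up to fixed constants.
\end{proof}

Restriction to either open set is fully faithful on objects generated in the site degrees of one parametrization. To see this, note that the local cohomology of $S$ along the complement lies in degrees with $|d_1-d_2|\geq2$, while differences of site degrees satisfy $|d_1-d_2|\leq1$. The same holds over $S_0$, since the $y_i$ form a regular sequence of degree zero.

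Lemma \ref{lemma:twist} therefore matches the summands of $\gamma(T)$ with those of $\gamma(T')$. We call this \emph{transport}. It preserves morphism spaces, and it preserves fibers over points of the open set. It is given by the same restrictions for all tangles, so isomorphic summands of two tangles are transported to isomorphic summands. Cyclically relabeling the ends is a tautological form of transport, and allows us to twist at any site.

\section{Summands of the tangle invariant}

\subsection{A chain of projective lines}

Let $U_j$ be the chart obtained by setting $q_i=1$ for $i<j$ and $p_i=1$ for $i>j$. Its coordinates are $p_j$, $q_j$ and the $y_i$ with $i\neq j$. The four charts cover a GIT quotient of $\operatorname{Spec}S$, the standard small resolution of $PQ=y_1y_2y_3y_4$. The locus $y=0$ is a chain
\[X=\mathbb A^1\cup C_1\cup C_2\cup C_3\cup\mathbb A^1,\]
where $C_j\cong\PP^1$ has homogeneous coordinates $q_j,p_{j+1}$. The origin of $U_j$ is the $j$th node.

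A $G$--graded $S_0$--module defines a sheaf on $X$. For $d=w_i-w_j$, the nonzero degrees of the line bundle $\cO(d)$ on $C_1,C_2,C_3$ are $\pm1$ and alternate in sign. The normalization sequence gives
\[H^0(X,\cO(d))=(S_0)_d,\qquad H^1(X,\cO(d))=0 .\]
This is the familiar tilting property for small resolutions \cite{VdB}. Morphisms between our objects can therefore be computed as derived morphisms on $X$.

\begin{lemma}\label{lemma:sites}
For $j=1,2,3$, the generators at site $j$ of a minimal object $Y$ form a basis for the hypercohomology of $(Y\otimes\cO(w_j))|_{C_j}$.
\end{lemma}

\begin{proof}
Generators at site $j$ contribute copies of $\cO$, and the others contribute copies of $\cO(-1)$. By minimality, the differential from site $j$ to itself involves only positive powers of $P$ and $Q$, which vanish on $C_j$.
\end{proof}

On $U_2$ write $z=q_2$ and $p=p_2$, so that $X$ is given there by $zp=0$. The coordinate $z$ extends over $C_2$, and $z^{-1}=p_3$ on $U_3$. We call the points $z=0,\infty$ the \emph{nodes of $C_2$}. On $U_2\cup U_3$ we use the $\delta$--grading of the fiber $q_1q_2p_3p_4$. Then $\delta(z)=0$ and $\delta(p)=-1$, so the two generators of $\Cone(p)$ have equal $\delta$--grading.

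We use Kn\"orrer periodicity, which holds in every characteristic \cite{Knorrer,Solberg}. It says that if $u$ is a unit of $R$, then a finitely generated graded factorization of $uxy$ over $R[x,y]$ is equivalent to the tensor product of a complex over $R$ with the rank one factorization $(x,uy)$.

\begin{lemma}\label{lemma:local}
The object $\gamma(T)$ is contractible on $X\setminus C_2$. Near $z=0$ it is equivalent to $K\otimes\Cone(p)$, where $K$ is a finitely generated free complex over $\FF[z]_{(z)}$. The analogous statement holds at $z=\infty$.
\end{lemma}

\begin{proof}
Differentiating $\partial^2=W$ shows that each partial derivative of $W$ acts null-homotopically on $M(T)$. On $U_1\cap X$ we have $\partial W/\partial p_1=-1$, and on $U_4\cap X$ we have $\partial W/\partial q_4=-1$. These two charts cover $X\setminus C_2$.

On $U_2$ we have $y_2=zp$, $P=y_1p$ and $Q=zy_3y_4$. If an arc of $T$ joins ends $1$ and $2$, then
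\begin{equation}\label{eq:joined}
W=(z-1)(y_1p-y_3y_4).
\end{equation}
Otherwise $W$ restricts to $-y_1p$ on $y_3=y_4=0$. In both cases this restriction is a unit multiple of $y_1p$ near $z=0$. Apply Kn\"orrer periodicity, and then set $y_1=zp=0$. The other node is symmetric.
\end{proof}

\subsection{Torsion summands}

Let $x\in C_2$ be a closed point with local parameter $\pi$, and let $r\geq1$. Define
\[Y_{x,r}=\begin{cases}\Cone(\pi^r)&\text{if $x$ is not a node},\\
\Cone(\pi^r)\otimes\Cone(p)&\text{if $x$ is a node},\end{cases}\]
where $p$ denotes the coordinate on the other branch at the node. This complex is supported at $x$. We call its grading shifts \emph{torsion objects}.

Torsion objects are indecomposable. At a smooth point this is clear. At a node, the restriction to $C_2$ is two copies of $\Cone(\pi^r)$, so a proper summand would restrict to one copy. Its fiber at the node would then have dimension one in each of two $\delta$--gradings. But its restriction to the other branch is a sum of copies of $\Cone(p)$, whose fiber has even dimension in every $\delta$--grading.

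\begin{proposition}\label{prop:dichotomy}
Each indecomposable summand of $\gamma(T)$ is either a torsion object, or restricts on $C_2$ to a nonzero vector bundle in a single $\delta$--grading. The torsion subsheaf of the $\delta$--graded homology of $\gamma(T)|_{C_2}$ determines the torsion summands up to parity.
\end{proposition}

\begin{proof}
A complex over a discrete valuation ring is a sum of free modules and cones of powers of $\pi$. By Lemma \ref{lemma:local}, near any point $x$ the object $\gamma(T)$ is thus a sum of torsion objects and a complex with torsion-free homology along $C_2$. Morphisms to or from a complex supported at $x$ depend only on the localization at $x$. So these torsion objects split off globally. The object $Y_{x,r}$ contributes one copy of $\cO/\pi^r$ to the homology along $C_2$ at a smooth point, and two copies in the same $\delta$--grading at a node. This proves the last statement.

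Let $Y$ be an indecomposable summand of what remains. Its restriction to the smooth curve $C_2$ is the sum of its homology sheaves, which are vector bundles. Its restrictions to the adjacent branches are sums of copies of $\Cone(p)$. Each of these three restrictions has a projection onto the summands in a given $\delta$--grading, and the projections agree on the homology of the fibers at the nodes.

Tensor the normalization sequence of $X$ with the endomorphism complex of $Y$. The resulting long exact sequence shows that the three projections come from an endomorphism of $Y$. If two $\delta$--gradings occurred, this endomorphism would be neither nilpotent nor invertible, which is impossible. Finally, $Y$ is nonzero and supported on $C_2$, so the bundle is nonzero.
\end{proof}

The proof respects any additional Alexander gradings. If $z$ has nonzero degree in one of them, torsion can occur only at the nodes.

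\subsection{The Euclidean algorithm}

Let $\ii=\sqrt{-1}$. For a summand $Y$ of $\gamma(T)$, let $\chi_j$ be the sum of $\ii^{2\delta(\mathbf x)}$ over the generators $\mathbf x$ at site $j$. Since each variable has $\delta$--degree $-\half$, the number $2\delta(\mathbf x)+j$ is constant modulo two. Thus $\chi_0,\chi_2,\ii\chi_1,\ii\chi_3$ lie in $\ZZ$ or all lie in $\ii\ZZ$.

Up to a fourth root of unity, the $\delta$--graded Euler characteristic of a fiber is $\sum_j\ii^{2\lambda(w_j)}\chi_j$. The fibers at the origins of $U_1$ and $U_4$ are acyclic by Lemma \ref{lemma:local}. Hence
\[\chi_0+\ii\chi_1-\chi_2-\ii\chi_3=0=\chi_0-\ii\chi_1-\chi_2+\ii\chi_3,\]
so $\chi_0=\chi_2$ and $\chi_1=\chi_3$. Put $m(Y)=|\chi_1|$ and $n(Y)=|\chi_0|$. The absolute values of the Euler characteristics of the other fibers are as follows.
\[
\begin{array}{c|c|c|c}
\begin{matrix}q_1q_2p_3p_4\\ p_1p_2q_3q_4\end{matrix}&
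\begin{matrix}q_1p_2p_3q_4\\ p_1q_2q_3p_4\end{matrix}&
p_1q_2p_3q_4&q_1p_2q_3p_4\\ \hline
2m&2n&2|\chi_0+\ii\chi_1|&2|\chi_0-\ii\chi_1|
\end{array}
\]

\begin{lemma}\label{lemma:mn}
The two half twists at site $1$ transport $Y$ to summands with invariants $(m,m+n)$ and $(m,|m-n|)$, in some order. A cyclic relabeling exchanges $m$ and $n$.
\end{lemma}

\begin{proof}
The point $q_1q_2p_3p_4$ lies in both open sets of Lemma \ref{lemma:twist}, so $m$ is unchanged. The first set contains $p_1q_2p_3q_4$, and the second contains $q_1p_2q_3p_4$. When the labels $1$ and $2$ are exchanged, these become the two points that compute $2n$. The second statement is immediate.
\end{proof}

\begin{proposition}\label{prop:euclid}
An indecomposable summand $Y$ of $\gamma(T)$ is torsion if and only if $m(Y)=0$. It is transported to a torsion object by a finite sequence of half twists and cyclic relabelings. Moreover, $(m(Y),n(Y))\neq(0,0)$.
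\end{proposition}

\begin{proof}
Every fiber of $Y$ over $C_2$ has Euler characteristic $\pm2m$. This is zero for a torsion object, and nonzero for a bundle in a single $\delta$--grading. So the first statement follows from Proposition \ref{prop:dichotomy}. The second follows from Lemma \ref{lemma:mn} and the Euclidean algorithm.

If $Y$ is torsion, its homology along $C_2$ is a nonzero torsion sheaf in one $\delta$--grading. Lemma \ref{lemma:sites} then gives $n=|\chi_2|\neq0$.
\end{proof}

\begin{corollary}\label{cor:full}
For any decomposition $L=T_1\cup T_2$, there is a parametrization for which $\gamma(T_1)$ and $\overline\gamma(T_2)$ are both full.
\end{corollary}

\begin{proof}
Choose an indecomposable summand of each, with invariants $(m_k,n_k)\neq(0,0)$. Suppose that $n_1=0$. Either half twist at site $1$ makes $n_1$ nonzero, and at least one of them makes $n_2$ nonzero. The case $n_2=0$ is the same. Now repeat at an adjacent site, which preserves $n_1,n_2$ and makes $m_1,m_2$ nonzero. All eight numbers $\chi_j$ are then nonzero.
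\end{proof}

\section{Mutation}

\subsection{Torsion is preserved}

\begin{lemma}\label{lemma:torsion}
For every parametrized tangle $T$ and every mutation $\tau$, the $\delta$--graded objects $\gamma(T)$ and $\gamma(\tau T)$ have the same torsion summands, with multiplicity, up to parity.
\end{lemma}

\begin{proof}
Let $J$ be the closure of Subsection \ref{sub:fibers}. Let $\ell$ be the standard arc outside the ball joining its two closing arcs. The restriction of $\gamma(T)$ to $C_2\cap U_2$ is obtained by deleting $q_1,p_3,p_4$, giving $q_2$ the variable $z$, and setting the remaining variables to zero. After sliding the ends of $q_2$ along $J$, the remaining graph is $J\cup\ell$, with the variable $z$ on $\ell$. It has two trivalent vertices of opposite types. The components of $J$ that meet $\ell$ also carry two bivalent vertices.

The same description applies to $C_2\cap U_3$, with variable $z^{-1}$. It also applies to both charts for $\tau T$, because $\tau$ preserves the closing arcs and $\ell$ up to isotopy. These four graphs can differ only in their vertex types and the positions of the bivalent vertices.

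The types do not matter by (G2), since we can negate a matching whose edges lie in $J$ and have variable zero. If $\ell$ joins two components, each carries one bivalent vertex, whose position is unique up to isotopy. If both ends of $\ell$ lie on one component, the bivalent vertices lie together on one of its two arcs. In that case (G3) identifies the complex with two copies of the complex without them, whichever arc is chosen. Thus all four complexes over a polynomial ring in one variable are equivalent, up to shifts in $\delta$.

The fiber of each at $z=1$ is one of the two fibers in \eqref{eq:twofibers}. These are nonzero and have the same $\delta$--graded homology, so the shifts vanish. The homology sheaves of $\gamma(T)$ and $\gamma(\tau T)$ therefore agree on each chart of $C_2$. Now apply Proposition \ref{prop:dichotomy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:main}]
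Write $L=T_1\cup T_2$ and $L'=\tau T_1\cup T_2$, and choose a parametrization as in Corollary \ref{cor:full}. Let $Y$ be an indecomposable summand of $\gamma(T_1)$ or $\gamma(\tau T_1)$. By Proposition \ref{prop:euclid}, a change of parametrization transports $Y$ to a torsion object.

The three involutions form a conjugacy class in the mapping class group, so the reparametrized tangles are still mutants. By Lemma \ref{lemma:torsion}, the transport of $Y$ has the same multiplicity in their invariants, up to parity. The grading shifts in Lemma \ref{lemma:twist} are the same for the two tangles. Hence $Y$ has the same multiplicity in $\gamma(T_1)$ and $\gamma(\tau T_1)$.

These two $\delta$--graded objects are therefore isomorphic after changing the parities of some summands. Such changes do not affect the $\delta$--graded homology in Proposition \ref{prop:gluing}. So $\HFKt_\delta(L)\cong\HFKt_\delta(L')$. The links have the same number of components and basepoints, and cancelling the common factors of $V$ finishes the proof.
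\end{proof}

\subsection{Unlinked closures}

The equivalence (G2) need not preserve the Alexander grading, so the preceding proof does not give a bigraded isomorphism. We now show that an unlinked closure excludes the summands for which this matters.

Assume the hypotheses of Theorem \ref{thrm:positive}. Choose the parametrization so that $J$ is the given unlink and $\tau$ exchanges $1$ with $2$ and $3$ with $4$. We call it the \emph{initial} parametrization. As $\tau$ is positive, we may assume that ends $1,2$ point inward and ends $3,4$ point outward. Each arc of $T$ joins $\{1,2\}$ to $\{3,4\}$, so the two arcs lie on one component of $J$.

Let $A'$ be the Alexander grading for an orientation of $T$ compatible with $J$. We have $\HFKt(J)\cong\HFKh(J)\otimes V$, and the homology $\HFKh$ of an unlink lies in one Alexander grading. Therefore
\begin{equation}\label{eq:breadth}
H_*\big(\gamma(T)(q_1q_2p_3p_4)\big)\text{ lies in two consecutive $A'$--gradings.}
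\end{equation}

\begin{lemma}\label{lemma:unlink}
Every indecomposable summand $Y$ of $\gamma(T)$ satisfies one of the following.
\begin{enumerate}
\item In the initial parametrization, $Y$ is a torsion object at a node.
\item In some parametrization where an arc of $T$ joins ends $1$ and $2$, the transport of $Y$ is a torsion object at $z=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We retain both $A$ and $A'$. If no arc joins ends $1$ and $2$, then these ends point in the same direction for one of the two orientations. The corresponding Alexander degree of $z$ is nonzero, so torsion occurs only at the nodes. This applies to the initial parametrization. We may therefore assume that $Y$ is not initially torsion. Its fiber $F$ at $z=1$ then has nonzero homology.

Let $T_0$ be the trivial tangle joining $1$ to $2$ and $3$ to $4$, oriented like $J$. Its genus zero diagram has two generators and gives the factorization
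\[y_1y_2+y_3y_4-P-Q=(q_1q_2-p_3p_4)(p_1p_2-q_3q_4).\]
On $X$ this is $\Cone(z-1)$. So $F$ is, up to a shift, the morphism complex $\Hom(\gamma(T_0),Y)$. This description is preserved by transport. Change the parametrization so that $Y$ becomes a torsion object at a point $x$.

Suppose that $x$ is a node. By Lemma \ref{lemma:local}, near $x$ the transports of $\gamma(T_0)$ and $Y$ have the forms $K_0\otimes\Cone(p)$ and $K\otimes\Cone(p)$. Over the local ring of $C_2$, the complex $\Cone(p)$ has free homology of rank two, with generators whose degrees differ by that of $y=\pi p$. The endomorphism complex of $\Cone(p)$ consists of two copies of $\Cone(p)$, whose degrees differ by that of $p$. Both $y$ and $p$ have $A'$--degree $\pm1$. The Alexander Poincar\'e polynomial of $F$ is thus a monomial times $(1+t)^2$ times that of $\Hom(K_0,K)$. Since it is nonzero, this contradicts \eqref{eq:breadth}.

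So $x$ is a smooth point, and an arc joins ends $1$ and $2$. Suppose that $x$ is not the point $z=1$. Then $z-1$ is a unit in \eqref{eq:joined}, and Kn\"orrer periodicity applies to both $y_1p$ and $y_3y_4$. Near $x$, the tangle invariant is consequently a complex tensored with $V\otimes V$. Hence $Y$ occurs in $\gamma(T)$ with three consecutive $A'$--shifts, again contradicting \eqref{eq:breadth}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrm:positive}]
We show that $\gamma(T)$ and $\gamma(\tau T)$ have the same summands when graded by $\delta$ and $A$. Lemma \ref{lemma:unlink} applies to both tangles.

First let $Y$ be of type (1), of length $r$ at one of the nodes. Relabeling by $\tau$ is an involution that preserves $\delta$, $A$ and the sites $1$ and $3$. It takes $Y$ to a summand $\tau Y$ of the other tangle invariant, with the same $m$ and $n$. By Proposition \ref{prop:euclid}, $\tau Y$ is also torsion, and hence lies at a node.

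Lemma \ref{lemma:sites} shows that $Y_{0,r}$ has generators at site $1$ and none at site $3$, that $Y_{\infty,r}$ has the opposite property, and that both have $n=2r$. Thus $\tau Y$ is a grading shift of $Y$. Applying $\tau$ twice shows that the shift in $\delta$ and $A$ is zero. So $Y$ has the same multiplicity for both tangles, up to parity.

Now let $Y$ be of type (2), and pass to the corresponding parametrization. The closure $J'$ along sites $1$ and $3$ is compatible with the orientation of $T$. The multiplicity of $Y$ is determined by the $(z-1)$--primary torsion in the bigraded complex of $J'\cup\ell$ from Lemma \ref{lemma:torsion}. The arc $\ell$ joins two components, and the two charts of $C_2$ correspond to its two directions.

A positive mutation identifies the closures of $T$ and $\tau T$ as oriented links. So the graph for the chart $U_2$ of $T$ is isotopic to the graph for one of the charts of $\tau T$, with vertex types and the matchings $\mathbf w,\mathbf z$ preserved. No use of (G2) is needed. By \eqref{eq:f}, in both cases the gradings are those of $J'$. The two bigraded complexes over $\FF[z^{\pm1}]$ therefore agree, possibly after replacing $z$ with $z^{-1}$. This substitution preserves the module $\FF[z^{\pm1}]/(z-1)^r$. Hence $Y$ again has the same multiplicity for both tangles.

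The agreement of summands persists under transport. Choose a parametrization as in Corollary \ref{cor:full} and apply Proposition \ref{prop:gluing}. This gives a bigraded isomorphism $\HFKt(L)\cong\HFKt(L')$, and we cancel the factors of $V$.
\end{proof}

\section{Discussion}

We have not settled the integral form of Theorem \ref{thrm:main}. Corollary \ref{cor:Z} counts the cyclic $p$--primary summands, but does not compare their orders.

\begin{question}
Are $\HFKh_\delta(L;\ZZ)$ and $\HFKh_\delta(L';\ZZ)$ isomorphic for all mutant links?
\end{question}

The gluing and twisting formulas do not depend on working over a field. The field is needed in Proposition \ref{prop:dichotomy}, where torsion splits off because $\FF[z]$ is a principal ideal domain. Over $\ZZ[z]$ this fails: the ideal $(2,z)$ is indecomposable and becomes free over $\QQ$, but acquires a torsion summand modulo $2$. A counterexample might arise from a tangle in which summands of different slopes are joined in this way.

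\end{document}
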